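\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\homC}{\underline{\C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\SMC}{\mathbf{SymmMonCat}}
\newcommand{\SMCore}{\mathbf{SymmMonCat}_{\mathrm{homcore}}}
\newcommand{\Optic}{\mathbf{Optic}}
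\newcommand{\OpticQ}{\overline{\mathbf{Optic}}}
\newcommand{\Tele}{\mathbf{Tele}}
\newcommand{\WTele}{\mathbf{WTele}}
\newcommand{\Dual}{\mathbf{Dual}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Chu}{\mathbf{Chu}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cst}{\mathsf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fget}{\textsc{Get}}
\newcommand{\fput}{\textsc{Put}}
\newcommand{\rep}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\cls}[1]{\langle #1 \rangle}
\newcommand{\hto}{\nrightarrow}

\title{Free Teleological Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley conjectured that the category of optics is the free teleological category on an arbitrary symmetric monoidal category, in the sense of a biadjunction. We settle this conjecture. It is true, with no strictness hypothesis, if the dualisable morphisms of a teleological category may map into it non-faithfully. It is false under the original definition, in which they form a subcategory. There the left biadjoint is a quotient of the category of optics, which we construct. The quotient identifies no lenses exactly when all product projections are epimorphisms, and no linear lenses over a commutative ring exactly when the ring is a finite product of fields. We also show that the optic construction is left biadjoint to a Chu construction.
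\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{lens} $(S,S') \hto (A,A')$ between pairs of sets is given by functions $\fget : S \to A$ and $\fput : S \times A' \to S'$. Some lenses are especially simple. Functions $f : S \to A$ and $g : A' \to S'$ give an \emph{adaptor} $\iota(f,g)$, whose $\fput$ ignores its first argument. Each set $M$ has a \emph{connector} $(M,M) \hto (1,1)$, whose $\fput$ returns that argument. Every lens can be assembled from these.

Adaptors appear to admit a duality $\iota(f,g)^* = \iota(g,f)$, for which the connectors act like the counits of a compact closed category. Hedges~\cite{Hedges} axiomatised this structure under the name \emph{teleological category}: a symmetric monoidal category $\T$ with a subcategory $\T_d$ of dualisable morphisms, and with counits but no units.

Replacing sets by any symmetric monoidal category $\C$ gives the category $\Optic_\C$, which goes back to Pastro and Street~\cite{Doubles}. Riley proposed that it is the free teleological category on $\C$. He stated this as an adjunction for strict categories and strict functors~\cite[Theorem 2.1.12]{Riley}. The general case is his Conjecture 2.1.15: that $\Optic$ is left biadjoint to $\T \mapsto \T_d$, the 2-cells on both sides being invertible.

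The answer turns on the word `subcategory'. As Hedges and Riley both observe, $\iota$ need not be faithful. The formula for the dual can then be ill defined: $\iota(\id_\emptyset, g)$ does not depend on $g$, while $\iota(g, \id_\emptyset)$ does. Hedges avoids this by using non-empty sets. He also mentions, without pursuing it, that one could let the dualisable morphisms be a separate category with a possibly non-faithful functor to $\T$~\cite[Section 4]{Hedges}. We call such a structure a \emph{weak} teleological category, and prove the conjecture for these in full generality. For the original definition we disprove it and find the correct left biadjoint. The strict theorem of~\cite{Riley} also fails, for an unrelated reason, so a biadjunction is needed even when $\C$ is strict.

Several other characterisations of optics are known. Pastro and Street obtain them as a Kleisli category for a monad on profunctors. Boisseau, Nester and Rom\'an~\cite{Cornering} embed them in the free cornering of a strict monoidal category. Wilson and Chiribella~\cite{WC} show that $\Optic_\C$ is 2-initial among theories of single-hole contexts over a fixed $\C$. These results do not involve a duality on morphisms. Closer in form is the biadjunction for the $\mathrm{Int}$ construction~\cite{JSV}, whose 2-cells were corrected by Hasegawa and Katsumata~\cite{HK}. Our first step, Proposition~\ref{prop:presentation}, is an instance, in dual form, of the method of monoidal indeterminates of Hermida and Tennent~\cite{HT}.

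\subsection{Contributions}
\begin{itemize}
\item A description of all monoidal functors out of $\Optic_\C$ and all monoidal transformations between them, which exhibits $\Optic$ as left biadjoint to a Chu construction (Section~\ref{sec:optics}).
\item A proof of Riley's conjecture for weak teleological categories, with examples showing that it can be neither made strict nor extended to non-invertible 2-cells (Section~\ref{sec:tele}).
\item A disproof of the conjecture for the original definition, a construction of the true left biadjoint as a quotient of $\Optic$, and a criterion for the two to agree (Section~\ref{sec:faithful}).
\item A calculation of the quotient for lenses, a solution of the criterion for prisms and for modules, and an example in which the construction does not stop at any finite stage (Section~\ref{sec:examples}).
\end{itemize}

\subsection{Conventions and Biproducts}

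All our monoidal categories are symmetric, with symmetry $s$, and small relative to a suitable universe. All monoidal functors are strong and symmetric, with structure isomorphisms $\phi : FX \otimes FY \to F(X \otimes Y)$ and $\phi_I : I \to FI$. Nothing is assumed strict, though we omit associators and unitors where Mac Lane's coherence theorem allows. The 2-category $\SMC$ has all monoidal natural transformations as 2-cells, and $\SMCore$ has only the invertible ones.

To show that $L$ is left biadjoint to $R$, we give a pseudonatural unit $\eta : 1 \to RL$ such that each functor $K \mapsto RK \circ \eta$ is an equivalence of hom-categories.

Write $j(A) = (A,I)$ and $k(B) = (I,B)$ for the inclusions of the two \emph{axes} of a product of monoidal categories. We use the following standard fact repeatedly.

\begin{lemma}[{\cite[Theorem 2.3]{FS}}]\label{lem:biproduct}
Restriction along $j$ and $k$ is an equivalence
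\[ \SMC(\C_1 \times \C_2, \E) \simeq \SMC(\C_1,\E) \times \SMC(\C_2,\E), \]
with inverse given by $(F \boxtimes G)(A,B) = FA \otimes GB$. The comparison isomorphism $\chi : Hj \boxtimes Hk \Rightarrow H$ has components
\[ H(A,I) \otimes H(I,B) \xrightarrow{\ \phi\ } H(A \otimes I, I \otimes B) \cong H(A,B). \tag*{\qed} \]
\end{lemma}

Thus a monoidal transformation between functors on a product may be specified freely on the two axes, and two such transformations are equal if they agree there.

\section{Optics}\label{sec:optics}

We first recall what we need from~\cite[Section 2]{Riley}. Fix a monoidal category $\C$, and write $\C^\pm = \C \times \C^\op$ and $\hat M = (M,M)$. The category $\Optic_\C$ has the objects of $\C^\pm$, and hom-sets
\[ \Optic_\C((S,S'),(A,A')) = \int^{M \in \C} \C(S, M \otimes A) \times \C(M \otimes A', S'). \]
So an optic $X \hto Y$ is represented by a \emph{residual} $M$ and a morphism $h = (l,r) : X \to \hat M \otimes Y$ of $\C^\pm$. We write $\cls{h}$ or $\rep{l}{r}$ for its class. The coend relation is generated by
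\begin{equation}\label{eq:slide}
\cls{((f,\id_N) \otimes Y)\, h} = \cls{((\id_M,f) \otimes Y)\, h}
\qquad \text{for } f : M \to N \text{ and } h : X \to (M,N) \otimes Y.
\end{equation}
If $h$ and $h'$ have residuals $M$ and $N$, then composition and tensor are
\[ \cls{h'} \circ \cls{h} = \cls{(\hat M \otimes h')h}, \qquad
\cls{h} \otimes \cls{h'} = \cls{(\hat M \otimes s_{Y,\hat N} \otimes Y')(h \otimes h')}, \]
where in the second formula $Y$ and $Y'$ are the codomains of the two optics. Taking residual $I$ gives an identity-on-objects strict monoidal functor $\iota : \C^\pm \to \Optic_\C$.

Optics $(S,S') \hto (I,I)$ correspond bijectively to morphisms $h : S \to S'$. Writing $\cst(h)$ for the optic that corresponds to $h$, we have
\begin{equation}\label{eq:costates}
\cst(h)\,\iota(f,g) = \cst(ghf), \qquad \cst(h) \otimes \cst(h') = \cst(h \otimes h'), \qquad \cst(\id_I) = \id.
\end{equation}
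The \emph{connector} is $c_M = \cst(\id_M) : \hat M \hto (I,I)$, and every optic decomposes as
\begin{equation}\label{eq:decompose}
\cls{h} = (c_M \otimes Y)\, \iota(h).
\end{equation}

Finally, $\Optic$ is a 2-functor on $\SMCore$. For $F : \C \to \D$, put $F^\pm = F \times F^\op$. Then $\Optic(F)\iota = \iota F^\pm$, and $\Optic(F)$ sends $c_M$ to $c_{FM}$ up to its unit structure map. A monoidal isomorphism $\alpha$ is sent to the transformation with components $\iota(\alpha_S, \alpha_{S'}^{-1})$. The isomorphism
\begin{equation}\label{eq:pseudo}
(\id, \phi_I) : F^\pm jS = (FS, FI) \to (FS, I) = jFS
\end{equation}
makes $j : \C \to \C^\pm$ pseudonatural in $\C$, by the axioms for $\phi_I$. The same holds for $k$.

\subsection{Connectors and Pairings}

\begin{definition}
A \emph{connector family} for a monoidal functor $H : \C^\pm \to \E$ is a family of maps $e_M : H\hat M \to I$ such that
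\begin{enumerate}[(C1)]
\item $e_N \, H(f,\id_N) = e_M \, H(\id_M, f)$ for every $f : M \to N$;
\item $e_{M \otimes N}\, \phi_{\hat M, \hat N} = e_M \otimes e_N$ and $e_I \phi_I = \id_I$.
\end{enumerate}
The pairs $(H,e)$ form a category $\Conn(\C,\E)$, whose morphisms are the monoidal transformations $\theta : H \Rightarrow H'$ with $e'_M \theta_{\hat M} = e_M$.
\end{definition}

By~\eqref{eq:costates}, the $c_M$ are a connector family for $\iota$. This is the universal example.

\begin{proposition}\label{prop:presentation}
The assignment $K \mapsto (K\iota, \phi_I^{-1} Kc)$ is an isomorphism of categories
\[ \SMC(\Optic_\C, \E) \cong \Conn(\C,\E). \]
\end{proposition}
\begin{proof}
Suppose $K$ is sent to $(H,e)$. Then $K$ has the same object function and structure maps as $H$, and~\eqref{eq:decompose} forces
\[ K\cls{h} = (e_M \otimes HY)\, \phi_{\hat M,Y}^{-1}\, Hh. \]
So there is at most one such $K$.

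To construct it, we first remove the structure maps of $H$. Let $\E'$ have the objects of $\C^\pm$ and hom-sets $\E'(X,Y) = \E(HX,HY)$. It is monoidal: the tensor of objects is that of $\C^\pm$, the tensor of morphisms is $\phi(a \otimes b)\phi^{-1}$, and the structure isomorphisms are the images under $H$ of those of $\C^\pm$. Now $H$ factors as an identity-on-objects strict monoidal functor into $\E'$, followed by a fully faithful monoidal functor $\E' \to \E$. The maps $\phi_I e_M$ are a connector family for the first factor, and it suffices to extend that factor.

We may therefore assume that $H$ is strict and the identity on objects, and define $K\cls{h} = (e_M \otimes Y) Hh$. This respects~\eqref{eq:slide} by (C1). We have $Kc_M = e_M$, and $K\iota = H$ because $e_I = \id$. In particular $K$ preserves identities and structure isomorphisms. For $h' : Y \to \hat N \otimes Z$, interchange and (C2) give
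\begin{align*}
K\cls{h'} \circ K\cls{h} &= (e_N \otimes Z)\, Hh'\, (e_M \otimes Y)\, Hh \\
&= (e_M \otimes e_N \otimes Z)(\hat M \otimes Hh')\, Hh = K(\cls{h'} \circ \cls{h}).
\end{align*}
For $h' : X' \to \hat N \otimes Y'$, naturality of the symmetry and (C2) give
\begin{align*}
K\cls{h} \otimes K\cls{h'} &= (e_M \otimes Y \otimes e_N \otimes Y')\, H(h \otimes h') \\
&= (e_M \otimes e_N \otimes Y \otimes Y')(\hat M \otimes s_{Y,\hat N} \otimes Y')\, H(h \otimes h') = K(\cls{h} \otimes \cls{h'}).
\end{align*}
So $K$ is a monoidal functor, and the assignment is bijective on objects.

For morphisms, return to the general case. A monoidal transformation $\theta : K\iota \Rightarrow K'\iota$ is a monoidal transformation $K \Rightarrow K'$ exactly when it is natural with respect to all optics. The optics for which it is natural include the image of $\iota$, and are closed under composition and tensor. By~\eqref{eq:decompose} it is therefore enough to be natural with respect to each $c_M$. Since $\theta_{\hat I}\phi_I = \phi'_I$, this is the equation $e'_M \theta_{\hat M} = e_M$.
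\end{proof}

\begin{definition}
A \emph{pairing} of monoidal functors $F : \C \to \E$ and $G : \C^\op \to \E$ is a connector family $e_M : FM \otimes GM \to I$ for $F \boxtimes G$. The triples $(F,G,e)$ form a category $\Pair(\C,\E)$, whose morphisms are the pairs $(\alpha,\beta)$ of monoidal transformations with $e'(\alpha \otimes \beta) = e$.
\end{definition}

Pairings are classified by a version of Chu's construction~\cite{Barr}. An object of $\Chu(\E)$ is a triple $(X,Y,e)$ with $e : X \otimes Y \to I$. A morphism $(X,Y,e) \to (X',Y',e')$ is a pair $f : X \to X'$, $g : Y' \to Y$ with $e'(f \otimes Y') = e(X \otimes g)$. In place of the usual $*$-autonomous tensor we use the componentwise one,
\[ (X,Y,e) \otimes (X',Y',e') = (X \otimes X',\ Y \otimes Y',\ (e \otimes e')(X \otimes s_{X',Y} \otimes Y')), \]
with the unit and structure isomorphisms of $\E^\pm$. Setting $\Chu(K)(X,Y,e) = (KX, KY, \phi_I^{-1}(Ke)\phi)$ makes $\Chu$ a 2-functor on $\SMCore$, acting on morphisms and 2-cells as $(-)^\pm$ does.

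\begin{theorem}\label{thm:chu}
For all monoidal categories $\C$ and $\E$, restriction to the two axes is an equivalence
\[ \SMC(\Optic_\C, \E) \simeq \Pair(\C,\E). \]
Moreover, $\Optic : \SMCore \to \SMCore$ is left biadjoint to $\Chu$.
\end{theorem}
\begin{proof}
Connector families can be transported along monoidal isomorphisms. By Lemma~\ref{lem:biproduct}, the functor $(H,e) \mapsto (Hj, Hk, e\chi)$ is therefore an equivalence $\Conn(\C,\E) \to \Pair(\C,\E)$. Together with Proposition~\ref{prop:presentation}, this proves the first claim.

A monoidal functor $\C \to \Chu(\E)$ consists of monoidal functors $F : \C \to \E$ and $G : \C^\op \to \E$, and maps $e_M : FM \otimes GM \to I$, subject to two conditions. Each $(Ff,Gf)$ must be a morphism of $\Chu(\E)$, which is (C1), and so must the structure maps, which is (C2). Likewise $(\alpha,\beta^{-1})$ is an isomorphism of such functors exactly when $(\alpha,\beta)$ is an isomorphism of pairings. So $\SMCore(\C,\Chu(\E))$ is the groupoid of isomorphisms in $\Pair(\C,\E)$.

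Let $\eta : \C \to \Chu(\Optic_\C)$ be the pairing that corresponds to the identity functor of $\Optic_\C$. The pairing that corresponds to $K$ is then $\Chu(K)\eta$. Since $\Optic(F)$ preserves connectors, \eqref{eq:pseudo} and its counterpart for $k$ form an isomorphism $\Chu(\Optic(F))\eta \cong \eta F$, and these make $\eta$ pseudonatural.
\end{proof}

\section{Teleological Categories}\label{sec:tele}

A teleological structure has two parts, a duality and a counit. We add them freely one at a time.

\subsection{Dualities}

\begin{definition}\label{def:duality}
A \emph{duality} on a monoidal category $\D$ is a monoidal functor $(-)^* : \D^\op \to \D$ with a monoidal natural isomorphism $u_X : X \to X^{**}$ such that $u_X^* u_{X^*} = \id$.
\end{definition}

The \emph{transpose} of $h : X \to Y^*$ is $h^t = h^* u_Y : Y \to X^*$. The axiom and the naturality of $u$ give
\begin{equation}\label{eq:transpose}
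h^{tt} = h, \qquad (b^* h a)^t = a^* h^t b.
\end{equation}
Transposition takes monoidal natural isomorphisms to monoidal natural isomorphisms, since $(-)^*$ and $u$ are monoidal.

\begin{definition}\label{def:dualfun}
A \emph{duality functor} is a monoidal functor $H$ with a monoidal natural isomorphism $d_X : H(X^*) \to (HX)^*$ such that $d_X^t = d_{X^*} H(u_X)$. A 2-cell $(H,d) \Rightarrow (H',d')$ is a monoidal natural isomorphism $\theta$ such that
\begin{equation}\label{eq:2cell}
\theta_X^* \, d'_X \, \theta_{X^*} = d_X.
\end{equation}
These form a 2-category $\Dual$.
\end{definition}

The category $\C^\pm$ has a duality with $(S,S')^* = (S',S)$, $(f,g)^* = (g,f)$ and $u = \id$. It exchanges the two axes.

\begin{proposition}\label{prop:free-duality}
For any $\D$ with a duality, restriction along $j$ is an equivalence
\[ \Dual(\C^\pm, \D) \simeq \SMCore(\C,\D). \]
\end{proposition}
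\begin{proof}
Let $H : \C^\pm \to \D$ be monoidal. By Lemma~\ref{lem:biproduct}, a monoidal natural isomorphism $d_X : H(X^*) \to (HX)^*$ amounts to an arbitrary pair of monoidal natural isomorphisms
\[ d_{jS} : HkS \to (HjS)^*, \qquad d_{kS} : HjS \to (HkS)^*. \]
The axiom $d_X^t = d_{X^*}$ equates two monoidal transformations, so it can be checked on the axes. There it reads $d_{jS}^t = d_{kS}$ and $d_{kS}^t = d_{jS}$, and these are equivalent by~\eqref{eq:transpose}. Hence making $H$ a duality functor is the same as choosing one monoidal isomorphism $Hk \cong (Hj)^*$.

Given $F : \C \to \D$, let $F^* : \C^\op \to \D$ be the functor $S \mapsto (FS)^*$, and put $H = F \boxtimes F^*$. Then $Hj \cong F$ and $Hk \cong F^* \cong (Hj)^*$. So restriction is essentially surjective.

Now let $(H,d)$ and $(H',d')$ be duality functors. A monoidal isomorphism $\theta : H \Rightarrow H'$ amounts to a pair $(\theta j, \theta k)$, and~\eqref{eq:2cell} can be checked on the axes:
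\[ \theta_{jS}^* \, d'_{jS} \, \theta_{kS} = d_{jS}, \qquad \theta_{kS}^* \, d'_{kS} \, \theta_{jS} = d_{kS}. \]
The second equation is the transpose of the first. For each monoidal isomorphism $\theta j$, the first has exactly one solution $\theta k$, and this solution is a monoidal isomorphism. So restriction is fully faithful.
\end{proof}

\subsection{Counits}

\begin{definition}
Let $\D$ have a duality and let $J : \D \to \E$ be monoidal. A \emph{counit} on $J$ is a pairing $\varepsilon_X : JX \otimes J(X^*) \to I$ of $J$ with $J \circ (-)^*$ that is \emph{symmetric}, meaning that $\varepsilon_{X^*}(\id \otimes Ju_X) = \varepsilon_X \, s$.
\end{definition}

For a counit, (C1) is the extranaturality equation
\begin{equation}\label{eq:extra}
\varepsilon_Y (Jf \otimes \id) = \varepsilon_X (\id \otimes J(f^*)) \qquad \text{for } f : X \to Y.
\end{equation}
Counits can be moved in two directions. A monoidal functor $K : \E \to \E'$ gives a counit $K \cdot \varepsilon$ on $KJ$, and a duality functor $(H,d) : \D' \to \D$ gives a counit $\varepsilon \cdot H$ on $JH$:
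\[ (K \cdot \varepsilon)_X = \phi_I^{-1} (K\varepsilon_X)\, \phi, \qquad (\varepsilon \cdot H)_X = \varepsilon_{HX} (\id \otimes Jd_X). \]
Both are pairings, because pairings are preserved by composition with monoidal functors and by transport along monoidal isomorphisms. The first is symmetric because $K$ preserves the symmetry. For the second,
\begin{align*}
(\varepsilon \cdot H)_{X^*}(\id \otimes JHu_X)
&= \varepsilon_{H(X^*)}(\id \otimes J(d_X^* u_{HX})) && \text{(axiom for $d$)} \\
&= \varepsilon_{(HX)^*}(Jd_X \otimes Ju_{HX}) && \text{(extranaturality)} \\
&= \varepsilon_{HX}\, s\, (Jd_X \otimes \id) && \text{(symmetry of $\varepsilon$)} \\
&= (\varepsilon \cdot H)_X \, s.
\end{align*}

\begin{lemma}\label{lem:counits-agree}
Two counits on a monoidal functor $\C^\pm \to \E$ are equal if they agree at every object $jM$.
\end{lemma}
\begin{proof}
The class of objects at which they agree is closed under isomorphism by~\eqref{eq:extra}, under tensor by (C2), and under duals by symmetry. Every object has the form $(S,S') \cong jS \otimes (jS')^*$.
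\end{proof}

\begin{definition}
A \emph{weak teleological category} is a monoidal category $\T$, together with a monoidal category $\T_d$ with a duality, an identity-on-objects strict monoidal functor $J : \T_d \to \T$, and a counit $\varepsilon$ on $J$. It is a \emph{teleological category} if $J$ is faithful.

A \emph{teleological functor} $\T \to \U$ is a monoidal functor $K$ with a duality functor $K_d : \T_d \to \U_d$, such that $KJ = JK_d$ as monoidal functors and $K \cdot \varepsilon = \varepsilon \cdot K_d$. A 2-cell $K \Rightarrow K'$ is a 2-cell $\theta : K_d \Rightarrow K'_d$ of $\Dual$ such that $J\theta$ is natural with respect to all morphisms of $\T$. We obtain a 2-category $\WTele$, and a full sub-2-category $\Tele$ of teleological categories.
\end{definition}

\begin{remark}\label{rem:conventions}
Identifying $\T_d$ with its image, $\Tele$ is the 2-category of~\cite[Definitions 2.1.4, 2.1.6 and 2.1.14]{Riley}, with two comments. First, Riley's duality reverses the order of the tensor, and he accordingly uses a `switched' tensor on optics. Composing with the symmetry translates between his convention and ours. The identity functor of $\Optic_\C$, with structure maps $\iota(\id, s)$, is a monoidal isomorphism between the two tensors. Second, he does not list coherence conditions for an involution or for a functor commuting with one. We use the standard ones, namely the equations involving $u$ in Definitions~\ref{def:duality} and~\ref{def:dualfun}. The counterexample in Corollary~\ref{cor:false} does not depend on them.
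\end{remark}

\begin{proposition}
$\Optic_\C$ is a weak teleological category, with $(\Optic_\C)_d = \C^\pm$, $J = \iota$ and
\[ \varepsilon_{(S,S')} = \cst(s_{S,S'}) : (S \otimes S', S' \otimes S) \hto (I,I). \]
\end{proposition}
\begin{proof}
By~\eqref{eq:costates}, each axiom is an equation in $\C$. Extranaturality for $(f,g) : (S,S') \to (T,T')$ becomes
\[ (g \otimes T)\, s_{T,T'}\, (f \otimes T') = (S' \otimes f)\, s_{S,S'}\, (S \otimes g), \]
which holds by naturality of $s$. Symmetry and (C2) equate structural isomorphisms with the same underlying permutation, so they hold by coherence.
\end{proof}

\subsection{The Biadjunction}

\begin{proposition}\label{prop:extend}
For any weak teleological category $\T$, the functor $K \mapsto K_d$ is an isomorphism
\[ \WTele(\Optic_\C, \T) \cong \Dual(\C^\pm, \T_d). \]
\end{proposition}
\begin{proof}
Let $H : \C^\pm \to \T_d$ be a duality functor. Restricting the counit $\varepsilon \cdot H$ along $j$ gives a pairing of $JHj$ with $JHk$. Therefore
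\[ e_M = (\varepsilon \cdot H)_{jM}\, \chi_{\hat M}^{-1} \]
is a connector family for $JH$.

Let $K$ be any monoidal functor with $K\iota = JH$. In $\Optic_\C$, the counit $\varepsilon_{jM}$ is the composite of $c_M$ with the canonical isomorphism $jM \otimes kM \cong \hat M$, so
\[ (K \cdot \varepsilon)_{jM} = \phi_I^{-1} (Kc_M)\, \chi_{\hat M}. \]
Both $K \cdot \varepsilon$ and $\varepsilon \cdot H$ are counits on $JH$. By Lemma~\ref{lem:counits-agree}, they are equal if and only if $\phi_I^{-1} Kc_M = e_M$ for all $M$. By Proposition~\ref{prop:presentation}, exactly one $K$ satisfies this. So our functor is bijective on objects.

Now let $\theta : (H,d) \Rightarrow (H',d')$ be a 2-cell of $\Dual$. Using~\eqref{eq:extra} and then~\eqref{eq:2cell},
\begin{align*}
(\varepsilon \cdot H')_X (J\theta_X \otimes J\theta_{X^*})
&= \varepsilon_{H'X}(J\theta_X \otimes J(d'_X \theta_{X^*})) \\
&= \varepsilon_{HX}(\id \otimes J(\theta_X^* d'_X \theta_{X^*})) = (\varepsilon \cdot H)_X.
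\end{align*}
The monoidal transformation $J\theta$ commutes with $\chi$, so the case $X = jM$ gives $e'_M J\theta_{\hat M} = e_M$. By Proposition~\ref{prop:presentation}, $J\theta$ is natural with respect to all optics. Hence $\theta$ is a 2-cell of $\WTele$.
\end{proof}

\begin{theorem}\label{thm:main}
The 2-functor $\Optic : \SMCore \to \WTele$ is left biadjoint to
\[ (-)_d : \WTele \to \SMCore, \]
with unit $j$.
\end{theorem}
\begin{proof}
The construction $(-)^\pm$ is a 2-functor $\SMCore \to \Dual$, taking $d = \id$. By Proposition~\ref{prop:extend} it lifts uniquely to a 2-functor into $\WTele$. The lift of $F^\pm$ is determined by the connector family $c_{FM}$, so it is the usual $\Optic(F)$. The unit is pseudonatural by~\eqref{eq:pseudo}. Finally, restriction along $j$ is the composite
\[ \WTele(\Optic_\C, \T) \cong \Dual(\C^\pm, \T_d) \simeq \SMCore(\C, \T_d) \]
of Propositions~\ref{prop:extend} and~\ref{prop:free-duality}.
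\end{proof}

The theorem cannot be strengthened in either of the two obvious ways.

\begin{example}[Non-invertible 2-cells]
Let $\C$ be the poset $0 < 1$ with the meet as tensor, and let $\T = \Optic_\C$. There is a monoidal transformation from $j : \C \to \T_d$ to the constant functor at $(1,1)$. Teleological extensions of these two functors send $k(0)$ to $(1,0)$ and $(1,1)$ respectively, and there is no optic $(1,0) \hto (1,1)$. So there is no natural transformation at all from the first extension to the second. Theorem~\ref{thm:chu} shows what does hold for non-invertible 2-cells.
\end{example}

\begin{example}[Strictness]\label{ex:strict}
In~\cite[Theorem 2.1.12]{Riley} it is asserted that, for strict $\C$ and $\T$, strict monoidal functors $\C \to \T_d$ correspond bijectively to functors $\Optic_\C \to \T$ that preserve the tensor, duality and counits strictly. Here the duality reverses tensors. This fails even when $\iota$ is faithful.

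Let $\C$ be the discrete monoidal category $(\bN,+)$. Let $\T$ have the group $\Sigma_3 \times \Sigma_3$ as its monoid of objects, where $\Sigma_3$ is the symmetric group, with exactly one morphism between any two objects. Declare every morphism dualisable and put $(g,h)^* = (h^{-1},g^{-1})$. All diagrams in $\T$ commute, so it is a strict teleological category. There are $36$ strict monoidal functors $\C \to \T_d$.

The monoid of objects of $\Optic_\C$ is $\bN^2$, generated by $(1,0)$ and its dual. So a strict teleological functor $K$ is determined by $K(1,0) = (g,h)$. This element must commute with its dual, which means that $gh = hg$. Hence there are at most $18$ such functors. The gap in the proof of~\cite[Proposition 2.1.11]{Riley} is the check of monoidality, where two tensor factors are exchanged by an equality.
\end{example}

\section{Dualisable Subcategories}\label{sec:faithful}

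We now turn to $\Tele$, and omit $J$ from the notation when it is faithful. Faithfulness has real consequences. An equation between dualisable morphisms may be proved using counits, and it can then be dualised. This produces a fragment of a trace.

\begin{proposition}\label{prop:trace}
In a teleological category, let $f,f' : I \to Y$ and $g,g' : Y \to I$ be dualisable. If $fg = f'g'$, then $gf = g'f'$.
\end{proposition}
\begin{proof}
Extranaturality for $f$ and for $g$ gives
\[ \varepsilon_I(g \otimes f^*) = \varepsilon_Y(fg \otimes Y^*), \qquad \varepsilon_Y(f \otimes g^*) = \varepsilon_I(gf \otimes I^*), \]
and similarly for $f'$ and $g'$. Since $\varepsilon_I$ is invertible, the first equation shows that $g \otimes f^* = g' \otimes f'^*$. Both sides are dualisable. Dualising, and using the naturality of $u$, $s$ and the structure maps of $(-)^*$, we obtain $f \otimes g^* = f' \otimes g'^*$. The second equation now gives $gf \otimes I^* = g'f' \otimes I^*$, and $I^* \cong I$.
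\end{proof}

\begin{corollary}\label{cor:false}
Let $\C$ be the category of finite $\bZ/4$-modules under tensor product. No monoidal functor from $\C$ to the dualisable subcategory of a teleological category is faithful. In particular, $\Optic_\C$ has no teleological structure for which $\iota j$ is a monoidal functor into the dualisable subcategory.
\end{corollary}
\begin{proof}
Take $Y = \bZ/2$. Let $f = f' : \bZ/4 \to Y$ be the quotient map, let $g : Y \to \bZ/4$ be multiplication by $2$, and let $g' = 0$. Then $fg = 0 = f'g'$, while $gf = 2$ and $g'f' = 0$. By Proposition~\ref{prop:trace}, every such functor identifies the scalars $2$ and $0$. But $\iota j$ is faithful, since $\Optic_\C((S,I),(A,I)) \cong \C(S,A)$ by the Yoneda lemma.
\end{proof}

So the conjecture is false for $\Tele$, and no other choice of duals or counits repairs it. A left biadjoint still exists, and it is obtained by forcing the duality to be well defined. By a \emph{congruence} on a monoidal category we mean a family of equivalence relations on its hom-sets that respects composition and tensor.

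\begin{definition}
Let $\T$ be a weak teleological category, and let $\approx_0$ be equality on $\T$. Let $\approx_{n+1}$ be the least congruence that contains $\approx_n$ and relates $J(f^*)$ to $J(g^*)$ whenever $Jf \approx_n Jg$. Write $\approx$ for the union of this chain. Put $\overline{\T} = \T/{\approx}$, and let $\overline{\T}_d$ be the image of $\T_d$ in $\overline{\T}$.
\end{definition}

Thus $\approx$ is the least congruence that is \emph{closed under duals}, in the sense that $Jf \approx Jg$ implies $J(f^*) \approx J(g^*)$.

\begin{proposition}\label{prop:reflection}
$\overline{\T}$ is a teleological category. For every teleological category $\U$, composition with the quotient functor is an isomorphism $\Tele(\overline{\T}, \U) \cong \WTele(\T,\U)$.
\end{proposition}
\begin{proof}
Closure under duals says that $(-)^*$ descends to $\overline{\T}_d$. The quotient functors $\T \to \overline{\T}$ and $\T_d \to \overline{\T}_d$ are full, strict monoidal and the identity on objects. So the remaining structure and its axioms descend too.

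Let $K : \T \to \U$ be a teleological functor. Its kernel, the relation $Ka = Kb$, is a congruence. If $KJf = KJg$, then $K_d f = K_d g$ because $\U_d \to \U$ is faithful. Naturality of $d$ gives $K_d(f^*) = K_d(g^*)$, so the kernel is closed under duals and contains $\approx$. Hence $K$ and $K_d$ factor uniquely through $\overline{\T}$ and $\overline{\T}_d$. Structure maps and 2-cells are families indexed by objects, and by fullness they satisfy their axioms for the factorisations exactly when they do for the original functors.
\end{proof}

\begin{definition}
A monoidal category $\C$ satisfies the \emph{swap condition} if $\iota(f,g) = \iota(f',g')$ always implies $\iota(g,f) = \iota(g',f')$.
\end{definition}

This is precisely what is needed for the duality of~\cite[Proposition 2.1.7]{Riley} to be well defined.

\begin{theorem}\label{thm:faithful}
The 2-functor $(-)_d : \Tele \to \SMCore$ has a left biadjoint, given by $\OpticQ_\C = \Optic_\C/{\approx}$. The quotient functor $\Optic_\C \to \OpticQ_\C$ is an equivalence if and only if $\C$ satisfies the swap condition. In that case $\Optic_\C$, with the image of $\iota$ as its dualisable subcategory, is the free teleological category on $\C$.
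\end{theorem}
\begin{proof}
Proposition~\ref{prop:reflection} gives a left 2-adjoint to the inclusion $\Tele \to \WTele$, which we compose with Theorem~\ref{thm:main}. The quotient functor is full and the identity on objects, so it is an equivalence exactly when $\approx$ is equality. This happens exactly when equality is closed under duals, which is the swap condition.
\end{proof}

\section{Examples}\label{sec:examples}

In each example we use a concrete description of optics from~\cite{Riley} to decide when two adaptors are equal. To bound $\approx$ from above, it is enough to exhibit a congruence that is closed under duals.

\subsection{Lenses}

Suppose the tensor of $\C$ is the cartesian product. An optic $(S,S') \hto (A,A')$ is then a pair $(f,p)$ with $f : S \to A$ and $p : S \times A' \to S'$, and $\iota(f,g) = (f, g\pi_2)$. The tensor is componentwise. In terms of generalised elements, the composite with $(g,q) : (A,A') \hto (B,B')$ is
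\[ (g,q) \circ (f,p) = \big(gf,\ (x,b') \mapsto p(x, q(fx,b'))\big). \]

\begin{theorem}\label{thm:lenses}
We have $(f,p) \approx (f',p')$ if and only if $p = p'$ and $f\pi_1 = f'\pi_1 : S \times A' \to A$. Hence $\C$ satisfies the swap condition if and only if every product projection is an epimorphism.
\end{theorem}
\begin{proof}
Write $\sim$ for the stated relation. It says that $p = p'$, and that $fx = f'x$ for each generalised element $x$ of $S$ whose stage admits an element of $A'$.

Suppose $(f,p) \sim (f',p)$ and $(g,q) \sim (g',q)$. Let $x$ and $b'$ be elements of $S$ and $B'$ at the same stage. Then $q(fx,b')$ is an element of $A'$, so $fx = f'x$. Since $b'$ is an element of $B'$, also $gfx = g'fx = g'f'x$. So $\sim$ respects composition. It respects the tensor because an element of a product gives an element of each factor. Finally, $\iota(f,g) \sim \iota(f',g')$ if and only if $f \times g = f' \times g'$, so $\sim$ is closed under duals. Thus $\sim$ contains $\approx$.

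Conversely, suppose $f\pi_1 = f'\pi_1$. Then $\iota(\id_{A'}, f) = \iota(\id_{A'}, f')$, so $\iota(f,\id_{A'}) \approx \iota(f',\id_{A'})$. Precomposing with $(\id_S, p) : (S,S') \hto (S,A')$ gives $(f,p) \approx (f',p)$.

The last claim follows because the lenses $\iota(f,\id_{A'})$ and $\iota(f',\id_{A'})$ are distinct whenever $f \neq f'$.
\end{proof}

The free teleological category therefore remembers a lens only through the map $S \times A' \to A \times S'$ that it induces. Equality of these maps is the relation $\sim_\sigma$ of Hefford and Comfort~\cite{HC}.

\begin{corollary}\label{cor:finset}
For $\C$ the cartesian category of finite sets, $\Optic_\C$ and $\OpticQ_\C$ are not equivalent even as plain categories.
\end{corollary}
\begin{proof}
The object $(1,\emptyset)$ is terminal in both. It has a morphism to $(A,A')$ exactly when $A \neq \emptyset$ and $A' = \emptyset$. By Theorem~\ref{thm:lenses}, every such object is terminal in $\OpticQ_\C$. In $\Optic_\C$ the object $(2,\emptyset)$ is not terminal, as it receives two morphisms from $(1,\emptyset)$.
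\end{proof}

Left biadjoints are unique up to equivalence. So no teleological structure on $\Optic_\C$, with any choice of unit, makes it free on $\C$ in this case.

\subsection{Prisms}

Exchanging the two components of objects and of representatives gives an isomorphism $\Optic_{\C^\op} \cong \Optic_\C$ that sends $\iota(f,g)$ to $\iota(g,f)$. So $\C$ satisfies the swap condition if and only if $\C^\op$ does, and Theorem~\ref{thm:lenses} dualises.

\begin{corollary}
If the tensor of $\C$ is the coproduct, then $\C$ satisfies the swap condition if and only if every coproduct injection is a monomorphism. \qed
\end{corollary}

The original conjecture is therefore correct for prisms of sets, although it fails for lenses of sets.

\subsection{Linear Lenses}

Suppose $\C$ is closed, with internal hom $\homC$. By~\cite[Section 4.8]{Riley},
\begin{equation}\label{eq:linear}
\Optic_\C((S,S'),(A,A')) \cong \C(S, \homC(A',S') \otimes A).
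\end{equation}
The adaptor $\iota(f,g)$ corresponds to the tensor of the name $I \to \homC(A',S')$ of $g$ with $f$. For modules, this is the map $x \mapsto g \otimes f(x)$.

\begin{lemma}\label{lem:monic}
If the canonical maps $\homC(A',S') \otimes A \to \homC(A', S' \otimes A)$ are all monomorphisms, then $\C$ satisfies the swap condition. In particular, every compact closed category does.
\end{lemma}
\begin{proof}
Composing $\iota(f,g)$ with the canonical map gives the currying of $g \otimes f$. So $\iota(f,g) = \iota(f',g')$ if and only if $g \otimes f = g' \otimes f'$, and this condition is symmetric in the two components.
\end{proof}

\begin{theorem}
The category of modules over a commutative ring $R$ satisfies the swap condition if and only if $R$ is a finite product of fields.
\end{theorem}
\begin{proof}
The canonical map in Lemma~\ref{lem:monic} is injective when $A$ is free, and hence when $A$ is projective. Over a finite product of fields every module is projective.

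Conversely, assume the swap condition. Let $\fa$ be an ideal and $A$ a module. Let $f : \fa A \to A$ be the inclusion, and $g$ the identity of $R/\fa$. Under~\eqref{eq:linear}, $\iota(f,g)$ is the zero map $\fa A \to A/\fa A$, so it equals $\iota(0,g)$. Therefore $\iota(g,f) = \iota(g,0)$. This says that $f \otimes 1 = 0$ in $\Hom(\fa A, A) \otimes R/\fa$, that is,
\[ f \in \fa \cdot \Hom(\fa A, A). \]
Taking $A = R$, we find finitely many $a_i \in \fa$ and $\varphi_i : \fa \to R$ with $x = \sum_i a_i \varphi_i(x)$ for all $x \in \fa$. So $\fa$ is finitely generated. Taking $A = R/\fa^2$, the module $\Hom(\fa A, A)$ is killed by $\fa$, so $f = 0$ and $\fa = \fa^2$. By Nakayama's lemma, $\fa$ is generated by an idempotent. Thus every ideal is a direct summand, and $R$ is semisimple.
\end{proof}

\subsection{Cyclic Groups}

For lenses, the proof of Theorem~\ref{thm:lenses} shows that $\approx$ is reached after one step. In general the whole chain is needed.

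Let $\C$ be the category of groups $\bZ/\fa$, for $\fa$ an ideal of $\bZ$, with tensor product $\bZ/\fa \otimes \bZ/\mathfrak{b} = \bZ/(\fa + \mathfrak{b})$. It is closed, and $A \otimes A = A$ for every object. Each morphism is multiplication by an integer, and both composition and tensor multiply these integers.

\begin{theorem}\label{thm:omega}
On $\Optic_\C$, the congruence $\approx_n$ is different from $\approx$ for every $n$.
\end{theorem}
\begin{proof}
We first bound $\approx_n$. Consider adaptors $\iota(x,y) : (\bZ/\fs, \bZ/\fs') \hto (\bZ/\fa, \bZ/\fa')$. The integers $x$ and $y$ range over the ideals $\fm = (\fa : \fs)$ and $\fn = (\fs' : \fa')$ respectively. We have
\[ \Hom(\bZ/\fa', \bZ/\fs') \otimes \bZ/\fa \cong \fn/(\fs' + \fa\fn), \]
so~\eqref{eq:linear} gives
\begin{equation}\label{eq:cyclic}
\iota(x,y) = \iota(x',y') \iff xy - x'y' \in \fs' + \fa\fn.
\end{equation}
Likewise, $\iota(y,x) = \iota(y',x')$ if and only if $xy - x'y' \in \fa + \fs'\fm$. If the conditions in~\eqref{eq:cyclic} hold, then
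\[ (xy)^2 - (x'y')^2 = (xy + x'y')(xy - x'y') \in \fm(\fs' + \fa) \subseteq \fa + \fs'\fm. \]
Hence $\iota(x,y) = \iota(x',y')$ implies $\iota(y,x)^{\otimes 2} = \iota(y',x')^{\otimes 2}$.

Write $p \equiv_n q$ when $p^{\otimes 2^n} = q^{\otimes 2^n}$. Tensor powers are monoidal functors, so the $\equiv_n$ are an increasing chain of congruences. Applying the last implication to $2^n$-th powers shows that $\iota(x,y) \equiv_n \iota(x',y')$ implies $\iota(y,x) \equiv_{n+1} \iota(y',x')$. By induction, $\approx_n$ is contained in $\equiv_n$.

Next we claim that $\iota(2,1) \approx \iota(0,1)$ as endomorphisms of $\hat Z$, where $Z = \bZ/2^N$ and $N \geq 1$. For $N = 1$ they are equal. Suppose the claim holds for $Y = \bZ/2^{N-1}$. Let $\pi : Z \to Y$ be the quotient map and $i : Y \to Z$ multiplication by $2$. Since $Y \otimes Z = Y$, there is an optic $t = \rep{\id_Y}{\id_Y} : \hat Y \hto \hat Z$ with residual $Y$. For $m \in \{0,1\}$, apply the coend relation to the quotient map $\bZ \to Y$, whose tensor with $Z$ is $\pi$. This gives
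\begin{align*}
t \circ \iota(2m,1) &= \rep{2m}{\id_Y} = \iota(mi, \pi) && : \hat Y \hto \hat Z, \\
t \circ \iota(\pi, mi) &= \rep{\pi}{mi} = \iota(1,2m) = \iota(2m,1) && : \hat Z \hto \hat Z,
\end{align*}
where the last equality is~\eqref{eq:cyclic}. The first line and the inductive hypothesis give $\iota(i,\pi) \approx \iota(0,\pi)$. Dualising gives $\iota(\pi,i) \approx \iota(\pi,0)$, and the second line then proves the claim for $Z$.

By~\eqref{eq:cyclic}, these two endomorphisms of $\hat Z$ are related by $\equiv_n$ only if $2^N$ divides $2^{2^n}$. For $N > 2^n$ they are therefore related by $\approx$ but not by $\approx_n$.
\end{proof}

\section{Future Work}

\subsection{Embedding Problems}
Corollary~\ref{cor:false} gives an obstruction to embedding a monoidal category in the dualisable subcategory of a teleological category. By Theorem~\ref{thm:faithful}, such an embedding exists exactly when $\C \to \OpticQ_\C$ is faithful. We do not have an intrinsic form of this condition. It would be interesting to compare it with faithfulness of the functor to the free compact closed category on $\C$, for which see~\cite{Learners}.

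\subsection{Other Actions}
We have only considered a monoidal category acting on itself, as in the conjecture. Optics for a general action need not form a monoidal category, and it is not clear what should replace a teleological structure there.

\end{document}
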